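# A Dichotomy for Counting CTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting extensions of CTL constrain how often sub-formulas hold along a run. Some of them can be model-checked in polynomial time, while others are undecidable. We locate the border for all constraints definable in Presburger arithmetic. For every finite set $\mathcal C$ of such constraints, model checking CTL with Boolean combinations of constraints from $\mathcal C$ is either P-complete or undecidable. It is P-complete exactly when the constraints are, piecewise, comparisons in a single lexicographic order. We also determine for which $\mathcal C$ satisfiability is decidable, and for which $\mathcal C$ model checking is decidable under the cumulative semantics. The three criteria are distinct, and each can be tested effectively. The first one also classifies counter automata by their guards: for every set of Presburger guards closed under negation and generated by finitely many sets, non-emptiness is in NL or undecidable.

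## 1. Introduction

Many requirements on reactive systems compare numbers of events: no more messages are received than were sent, or at most one request in a hundred fails. Such properties are not regular, so they cannot be written in CTL or LTL. Counting temporal logics add them by attaching arithmetic constraints to the temporal modalities. The basic question about these logics is which constraints can be afforded.

Laroussinie, Meyer and Petonnet [LMP13] studied this question for CTL by varying the syntax of constraints. They proved that one comparison between two sums of counts per modality keeps model checking in P, and that Boolean combinations of such comparisons make it undecidable. A classification by syntax, however, does not say which constraints cause the undecidability. Their undecidable fragment contains both of the following:

- "no more messages were received than sent, and if the two numbers are equal, then as many buffers were freed as allocated";
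- "the failure rate is between one and two percent".

We shall see that the first constraint, with four counts, generates a logic with polynomial-time model checking. The second, with only two counts, generates an undecidable one.

We classify the constraints themselves. Let $\mathcal C$ be any finite set of Presburger-definable subsets of $\mathbb N^d$, and let $\mathrm{CCTL}[\mathcal C]$ be the extension of CTL whose modalities may use Boolean combinations of these sets. We define three decidable classes,
$$\text{recognizable}\ \subsetneq\ \text{scalar}\ \subsetneq\ \text{lexicographic},$$
and prove the following.

1. Model checking is P-complete if $\mathcal C$ is lexicographic. Otherwise it is undecidable, even for one fixed formula.
2. Satisfiability is EXPTIME-complete if $\mathcal C$ is recognizable, and undecidable otherwise.
3. Model checking under the cumulative semantics is decidable if and only if $\mathcal C$ is scalar.

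In particular, no choice of constraints gives a model-checking problem that is decidable but outside P.

All three results rest on one geometric invariant. Far from the origin in a direction $u$, the constraints form a pattern that is periodic along a subspace $\mathrm{Per}(u)$. If these subspaces are nested, the constraints are lexicographic, and the quantities they compare can be eliminated one at a time. If two of them are incomparable, a run can bounce between two walls and simulate a Minsky machine, even though counts only increase.

Temporal logics with Presburger counting constraints go back to Bouajjani, Echahed and Habermehl [BEH95]. Boker, Chatterjee, Henzinger and Kupferman [BCHK14] classified the *temporal operators* that remain decidable with assertions on accumulated values. We keep all operators and classify the assertions. Two earlier results classify arbitrary predicates in other settings. Bès [Bès13] showed that weak monadic second-order logic becomes undecidable with any non-recognizable cardinality relation. Shakiba, Sinclair-Banks and Zetzsche [SSZ25] proved complexity dichotomies for Presburger *target* sets in automata with one counter. Their set is tested once, at the end of a run, whereas ours are tested throughout the run, in any dimension.

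We use several known ideas. The analysis of a definable set through its local periods comes from Muchnik [Muc03], and our period spaces are an analogue, at infinity, of the spaces that Bès and Choffrut [BC22] attach to points of $\mathbb R^n$. Lexicographic tests resemble the nested zero tests of vector addition systems [Rei08, GCL25], but apply to integer counters that are otherwise unconstrained. Our algorithm iterates a theorem of Atig et al. [ACH+16] on Parikh images of one-counter languages; such images were also iterated in [AAMS15]. The encoding of two counters by prime powers is Minsky's [Min67].

Section 2 defines the logics and states the main theorem. Section 3 develops the geometry. Sections 4 and 5 treat model checking and satisfiability. Section 6 deals with linear-time formulas, integer counters and the cumulative semantics.

## 2. Definitions

### 2.1. Models

A *Kripke structure* consists of a finite set of states, a total transition relation and a labelling of states by atomic propositions. A *run* is an infinite path $\rho(0)\rho(1)\cdots$.

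A *form* is a linear form with integer coefficients. A vector is *positive* if all its coordinates are strictly positive. A *congruence* is a condition $v\equiv r \pmod m$ on a vector $v$.

### 2.2. Counting CTL over a constraint language

A *constraint language* is a finite set $\mathcal C$ of Presburger-definable subsets of $\mathbb N^d$, called *constraints*. It is fixed in all complexity statements.

**Definition 2.1.** The formulas $\varphi$ and conditions $\alpha,\beta$ of $\mathrm{CCTL}[\mathcal C]$ are given by
$$\varphi ::= a \mid \neg\varphi \mid \varphi\wedge\varphi \mid \mathsf{EX}\,\varphi \mid \mathsf E_{t}(\alpha\,\mathsf U\,\beta) \mid \mathsf A_{t}(\alpha\,\mathsf U\,\beta),
\qquad
\alpha,\beta ::= \varphi \mid S \mid \neg\alpha \mid \alpha\wedge\beta .$$
Here $a$ is an atomic proposition, $S\in\mathcal C$, and $t$ is a *counting term*
$$t=w_0+w_1\cdot\#\theta_1+\dots+w_h\cdot\#\theta_h,$$
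where the $w_j\in\mathbb N^d$ are vectors and the $\theta_j$ are formulas.

At position $i$ of a run $\rho$, the value of $\#\theta$ is the number of $j<i$ such that $\rho(j)\models\theta$. The atom $S$ holds at that position if the value of $t$ belongs to $S$, and $\varphi$ holds there if $\rho(i)\models\varphi$. A state satisfies $\mathsf E_t(\alpha\,\mathsf U\,\beta)$ if some run from it has a position where $\beta$ holds, with $\alpha$ holding at all earlier positions. For $\mathsf A_t$, this is required of all runs. Coefficients are written in unary until Section 6.1.

The modality $\varphi\,\mathsf U_{[C]}\,\psi$ of [LMP13] is $\varphi\,\mathsf U\,(C\wedge\psi)$ in our notation. Hence every formula of their largest logic $\mathrm{CCTL}_{\wedge\pm}$ belongs to some $\mathrm{CCTL}[\mathcal C]$. Remark 4.6 shows how to obtain our dichotomy in their syntax.

### 2.3. Three classes of constraints

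For $B\in\mathbb N$, a *$B$-cell* is a product $Z=I_1\times\dots\times I_d$, where each $I_i$ is either a singleton $\{c\}$ with $c\le B$ or the set $\{B+1,B+2,\dots\}$. Coordinates of the second kind are *free* in $Z$. The $B$-cells partition $\mathbb N^d$. We write $Z\le Z'$ if the least point of $Z$ is componentwise at most that of $Z'$. Counts only increase, so a run visits cells in increasing order.

A *lexicographic test* over a sequence of forms $\ell_1,\dots,\ell_k$ is a condition
$$\ell_1(v)=c_1\ \wedge\ \dots\ \wedge\ \ell_{j-1}(v)=c_{j-1}\ \wedge\ \ell_j(v)\sim c_j,$$
with $1\le j\le k$, $c_i\in\mathbb Z$ and $\sim\ \in\{<,=,>\}$. A subset of $\mathbb N^d$ is *recognizable* if it is a Boolean combination of congruences and conditions $v_i\ge c$. A form is *mixed on* $Z$ if it has both a positive and a negative coefficient on the free coordinates of $Z$.

**Definition 2.2.** A constraint language $\mathcal C$ is:

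- *recognizable* if all its constraints are;
- *lexicographic* if there are $B$ and, for each $B$-cell $Z$, one sequence of forms such that every constraint coincides on $Z$ with a Boolean combination of congruences and lexicographic tests over that sequence;
- *scalar* if there are $B$ and, for each $B$-cell $Z$, one form $\lambda_Z$ such that:
  - (i) every constraint coincides on $Z$ with a Boolean combination of recognizable sets and inequalities $\lambda_Z(v)\ge c$;
  - (ii) if $Z\le Z'$ and $\lambda_{Z'}$ is mixed on $Z$, then on the free coordinates of $Z$ it is a rational multiple of $\lambda_Z$.

Recognizable languages are scalar, with $\lambda_Z=0$. Scalar languages are lexicographic, as one sees by increasing $B$.

**Theorem 2.3.** *Let $\mathcal C$ be a constraint language.*

1. *Model checking $\mathrm{CCTL}[\mathcal C]$ is P-complete if $\mathcal C$ is lexicographic, and undecidable otherwise.*
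2. *Satisfiability of $\mathrm{CCTL}[\mathcal C]$ is EXPTIME-complete if $\mathcal C$ is recognizable, and undecidable otherwise.*
3. *Cumulative model checking (Section 6.3) is decidable if and only if $\mathcal C$ is scalar.*

*Each of the three properties can be decided from Presburger formulas defining $\mathcal C$.*

### 2.4. Examples

1. The constraint $x_1\ge x_2\wedge(x_1=x_2\Rightarrow x_3=x_4)$ from the introduction is lexicographic, over the forms $x_1-x_2$ and $x_3-x_4$. The language with the two constraints $x_1\ge x_2$ and $x_3\ge x_4$ is not.
2. The constraint $50x\le y\le 100x$ bounds a rate on both sides. It is not lexicographic.
3. The constraint $x=y$ is scalar but not recognizable. The constraint $x=y=z$ is lexicographic but not scalar.
4. The constraint $(z=0\wedge x=y)\vee(z\ge1\wedge x=2y)$ is lexicographic, with different forms in different cells. It is not scalar.

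The negative claims follow from the obstructions identified below.

## 3. Constraints at infinity

A *colouring* of $\mathbb Z^n$ is a map $\chi$ to a finite set, given with a modulus $m\ge1$, a bound $b$ and a finite set $\mathcal F$ of forms containing the coordinates. We require that $\chi(v)$ be determined by $v \bmod m$ and by the truth values of the inequalities $f(v)\ge c$, for $f\in\mathcal F$ and $|c|\le b$.

By quantifier elimination, the map $v\mapsto\{S\in\mathcal C: v\in S\}$ extends to a colouring of $\mathbb Z^d$. Boolean combinations of constraints correspond to sets of colours. A *slice* of $\mathcal C$ is a colouring obtained from this one by fixing some coordinates, possibly none, to natural numbers. All slices use the same modulus $m$.

### 3.1. Period spaces

Let $\chi$ be a colouring of $\mathbb Z^n$ and let $u\in\mathbb Z^n$. Along the sequence $v+kmu$, each form is constant or tends to $\pm\infty$. We may therefore define
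$$\chi_u(v)=\lim_{k\to\infty}\chi(v+kmu).$$
This is again a colouring. It depends on $u$ only through the signs of the numbers $f(u)$, $f\in\mathcal F$. It depends on $v$ only through $v\bmod m$ and the forms of $\mathcal F$ that vanish on $u$. Moreover:

> $(\ast)$ If $f(v)$ has the sign of $f(u)$ and $|f(v)|>b$ for every $f\in\mathcal F$ with $f(u)\ne0$, then $\chi(v)=\chi_u(v)$.

A *period* of $\chi_u$ is a vector $w\in m\mathbb Z^n$ such that $\chi_u(v+w)=\chi_u(v)$ for all $v$. The *period space* $\mathrm{Per}(u)\subseteq\mathbb Q^n$ is the span of the periods. It contains $u$. The set of periods is Presburger-definable, so the finite family of spaces $\mathrm{Per}(u)$ with $u$ positive is computable.

For instance, in the second example of Section 2.4, $\mathrm{Per}(1,50)$ and $\mathrm{Per}(1,100)$ are two distinct lines.

**Lemma 3.1.**

(a) *Every vector of $\mathrm{Per}(u)\cap m\mathbb Z^n$ is a period of $\chi_u$.*

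(b) *If $w\in\mathrm{Per}(u)\cap\mathbb Z^n$, then $\mathrm{Per}(Nu+w)=\mathrm{Per}(u)$ for all large $N$.*

(c) *If $V\in m\mathbb Z^n\setminus\mathrm{Per}(u)$, there are $p\in\mathbb Z^n$ and a colour $\gamma$ such that $\chi_u(p)\ne\gamma$ and $\chi_u(p+tV)=\gamma$ for all integers $t\ge1$.*

(d) *If $u$ is positive and $T\subseteq\mathbb Z^n$ is finite, there is a vector $D$ such that $D+T\subseteq\mathbb N^n$ and, for all $k\ge1$ and $w_1,\dots,w_k\in T$,*
$$\chi\Big(\sum_i (D+w_i)\Big)=\chi_u\Big(\sum_i w_i\Big).$$

*Proof.* For any $v$ and any $w\in m\mathbb Z^n$, the function $t\mapsto\chi_u(v+tw)$ on $\mathbb Z$ is eventually constant.

(a) A positive multiple of $w$ is a period. The function above is thus periodic, hence constant.

(b) For large $N$, the sign of $f(Nu+w)$ is that of $f(u)$ if $f(u)\neq0$, and that of $f(w)$ otherwise. So $\chi_{Nu+w}=(\chi_u)_w$. This equals $\chi_u$ because $mw$ is a period.

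(c) For some $v$, the function $t\mapsto\chi_u(v+tV)$ is not constant. Let $\gamma$ be its final value, and let $p=v+t_0V$ for the largest $t_0$ at which it differs from $\gamma$.

(d) Take $D=Nmu$ with $N$ large. Every $D+w$ with $w\in T$ is then nonnegative and satisfies the hypothesis of $(\ast)$. So does every non-empty sum of such vectors, and $D$ is a period of $\chi_u$. ∎

The next lemma passes from the limit colourings back to $\chi$.

**Lemma 3.2.** *Let $W\subseteq\mathbb Q^n$ be a subspace and let $g_1,\dots,g_r$ be forms, with $r\ge1$. Suppose that $W\subseteq\mathrm{Per}(u)$ for every $u\in W\cap\mathbb Z^n$ on which all the $g_i$ are strictly positive. Then for every $p\in\mathbb Z^n$ there is $K$ such that $\chi$ is constant on*
$$R_K=\{v\in p+(W\cap m\mathbb Z^n)\ :\ g_i(v)\ge K\text{ for all }i\}.$$

*Proof.* Let $e_1,\dots,e_s$ be a basis of the lattice $W\cap m\mathbb Z^n$. Let $E$ be the finite set of sums $\sum_j\varepsilon_je_j$ with $\varepsilon_j\in\{-1,0,1\}$.

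We first show that for some $K_0$ we have $\chi(v+e)=\chi(v)$ for all $v\in R_{K_0}$ and $e\in E$. Otherwise there are $e\in E$ and points $v_k\in R_k$ with $\chi(v_k+e)\ne\chi(v_k)$ for all $k$. Pass to a subsequence along which every $g_i$ is strictly increasing and every $f\in\mathcal F$ is constant or strictly monotone. Let $u\in W$ be its second term minus its first.

All $g_i(u)$ are positive, so $e$ is a period of $\chi_u$ by the hypothesis and Lemma 3.1(a). Each $f\in\mathcal F$ with $f(u)\ne0$ diverges along the subsequence, with the sign of $f(u)$. By $(\ast)$, the colourings $\chi$ and $\chi_u$ agree at $v_k$ and at $v_k+e$ for all late terms of the subsequence. This is a contradiction.

Now let $K=K_0+\max_i\sum_j|g_i(e_j)|$, and take $v,v'\in R_K$. Write $v'-v=\sum_jn_je_j$ and choose $M>\max_j|n_j|$. The points
$$v+\sum_j\lfloor kn_j/M\rfloor\, e_j\qquad(0\le k\le M)$$
lead from $v$ to $v'$ by steps in $E$. Each $g_i$ is at least $K$ on the segment $[v,v']$, and rounding lowers it by at most $K-K_0$. So these points all lie in $R_{K_0}$, and $\chi(v)=\chi(v')$. ∎

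A suitable $K$ can be found by search, since constancy on $R_K$ is a Presburger sentence.

### 3.2. Nested period spaces

**Lemma 3.3.** *Let $n\ge1$. Suppose that the spaces $\mathrm{Per}(u)$, for $u$ positive, form a chain whose least member has codimension $k$. Then one can compute $B$ and forms $\ell_1,\dots,\ell_k$ such that, on the points with all coordinates above $B$, each colour class is a Boolean combination of congruences modulo $m$ and lexicographic tests over $\ell_1,\dots,\ell_k$.*

*Proof.* Refine the chain to $\mathbb Q^n=W_0\supsetneq\dots\supsetneq W_k$, and choose forms with $W_j=\ker\ell_1\cap\dots\cap\ker\ell_j$. For $c\in\mathbb Z^j$, let
$$A(c)=\{v\in\mathbb Z^n:\ell_1(v)=c_1,\dots,\ell_j(v)=c_j\}.$$
The points of $A(c)$ with a given residue modulo $m$, if there are any, form one coset of $W_j\cap m\mathbb Z^n$. We prove the conclusion on each $A(c)$, with a bound depending on $c$, by downward induction on $j$. The case $j=0$ is the lemma.

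For $j=k$, apply Lemma 3.2 to $W_k$ and the coordinate forms, once for each residue. When all coordinates are large, the colour of a point of $A(c)$ depends only on its residue.

Let $j<k$. Consider a positive $u\in W_j$ with $\ell_{j+1}(u)\ne0$. The space $\mathrm{Per}(u)$ is one of the $W_i$ and contains $u\notin W_{j+1}$, so it contains $W_j$. Thus Lemma 3.2 applies to $W_j$, with the coordinate forms together with either $\ell_{j+1}$ or $-\ell_{j+1}$.

We obtain $K$ such that, for points of $A(c)$ with large coordinates, the colour depends only on the residue in each of the regions $\ell_{j+1}>K$ and $\ell_{j+1}<-K$. Both regions are defined by lexicographic tests. The rest of $A(c)$ is the union of the finitely many sets $A(c,c')$ with $|c'|\le K$, to which the induction hypothesis applies. ∎

**Proposition 3.4.** *Given $\mathcal C$, one can compute one of the following:*

(I) *a slice with two positive vectors whose period spaces are incomparable;*

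(II) *a bound $B$ and sequences of forms showing that $\mathcal C$ is lexicographic, with congruences modulo $m$, and a bound $k$ on their lengths such that either $k=0$ or some slice has a positive vector whose period space has codimension $k$.*

*Proof.* We use recursion on the dimension, the case of dimension $0$ being trivial. Compute the period spaces of positive vectors. If they do not form a chain, return (I). Otherwise Lemma 3.3 describes the points with all coordinates above some $B_0$.

Every other point of $\mathbb N^d$ lies in one of the finitely many slices $v_i=c$ with $c\le B_0$. Treat these recursively. If none returns (I), let $B$ be the largest bound and $k$ the largest codimension obtained. Each $B$-cell either has all coordinates above $B_0$, or lies within one cell of the description of one of these slices. It inherits the corresponding sequence of forms. ∎

### 3.3. Incomparable period spaces

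In case (I) we find a plane sector whose two sides can be detected exactly.

**Lemma 3.5.** *Suppose that two positive vectors have incomparable period spaces. Then there are positive $V,V'\in m\mathbb Z^n$, points $p,p'\in\mathbb Z^n$, colours $\gamma,\gamma'$ and $K\in\mathbb N$ such that, for all $s,t\in\mathbb N$,*
$$\begin{aligned}
s\ge K&\ \Longrightarrow\ \big(\chi(p+sV+tV')=\gamma\iff t>0\big),\\
t\ge K&\ \Longrightarrow\ \big(\chi(p'+sV+tV')=\gamma'\iff s>0\big).
\end{aligned}$$

*Proof.* Let $u,u'$ be the two vectors. Choose an integer vector $w\in\mathrm{Per}(u)\setminus\mathrm{Per}(u')$. At most one vector $Nu+w$ belongs to $\mathrm{Per}(u')$. By Lemma 3.1(b), we may replace $u$ by such a vector and assume $u\notin\mathrm{Per}(u')$. Likewise we may assume $u'\notin\mathrm{Per}(u)$. In particular, $u$ and $u'$ span a plane $\Pi$.

Consider the rational rays of the cone generated by $u$ and $u'$. Call such a ray *singular* if $\Pi\not\subseteq\mathrm{Per}(w)$ for its nonzero integer vectors $w$. The rays of $u$ and $u'$ are singular. If every form of $\mathcal F$ that vanishes on $w$ vanishes on all of $\Pi$, then $\Pi\subseteq\mathrm{Per}(w)$. Hence there are only finitely many singular rays.

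Replace $u,u'$ by integer vectors on two consecutive singular rays. They are still positive, we still have $u'\notin\mathrm{Per}(u)$ and $u\notin\mathrm{Per}(u')$, and no ray strictly between them is singular. Put $V=mu$ and $V'=mu'$.

Lemma 3.1(c) gives $p$ and $\gamma$ such that, for $t\in\mathbb N$, we have $\chi_u(p+tV')=\gamma$ exactly when $t>0$. Apply Lemma 3.2 to $\Pi$, with two forms defining the open cone between $u$ and $u'$. It gives $K_1$ such that $\chi(p+sV+tV')$ is constant for $s,t\ge K_1$. Letting $s$ tend to infinity shows that this constant is $\gamma$.

For each of the finitely many $t$ with $0\le t<K_1$, we have $\chi(p+sV+tV')=\chi_u(p+tV')$ for all large $s$. This proves the first statement. The second is symmetric. ∎

## 4. Model checking

A *$\mathcal C$-automaton* is a finite automaton operating on a vector $v\in\mathbb N^d$, initially $0$. A transition carries a *guard*, which is a set of colours, and an *update* $w\in\mathbb N^d$, written in unary. It is enabled if the colour of $v$ belongs to the guard, and it adds $w$ to $v$. Some transitions are accepting. The automaton is *non-empty* if it has a run with infinitely many accepting transitions.

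### 4.1. Polynomial-time model checking

A one-counter automaton has one counter over $\mathbb N$, which it can increment, decrement and test for zero. The Parikh image of a language is the set of letter-count vectors of its words. We use the following theorem.

**Theorem 4.1** (Atig et al. [ACH+16]). *Over any fixed alphabet, one can compute in polynomial time, from a one-counter automaton, a nondeterministic finite automaton (NFA) whose language has the same Parikh image.*

In particular, a non-empty one-counter language over a fixed alphabet contains a word of polynomial length.

A *$k$-automaton* is a finite automaton with integer counters $x_1,\dots,x_k$, initially zero, and a set of accepting transitions. Each transition performs either an update in $\{-1,0,1\}^k$ or a test $(j,\sim)$, which requires
$$x_1=\dots=x_{j-1}=0\ \wedge\ x_j\sim0 .$$

**Lemma 4.2.** *Fix $k$. A non-empty $k$-automaton with $n$ states has an accepting run whose sequence of transitions is $\sigma\tau^\omega$, with $|\sigma\tau|$ polynomial in $n$. Non-emptiness of $k$-automata is in NL.*

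*Proof.* We use induction on $k$. For $k=0$ the automaton is a finite graph. Let $\mathcal A$ be a $k$-automaton with $k\ge1$. While $x_1\ne0$, all tests $(j,\sim)$ with $j\ge2$ fail. So what $\mathcal A$ can do during such a period is independent of $x_2,\dots,x_k$.

*Excursions.* An *excursion* from $p$ to $q$ starts in state $p$ with $x_1=0$, changes $x_1$ at its first step, and ends in state $q$ at the first return to $x_1=0$. Label each transition by its effect on $(x_2,\dots,x_k)$, a letter of the fixed alphabet $\{-1,0,1\}^{k-1}$.

The labels of the excursions from $p$ to $q$ form the language of a one-counter automaton with $O(n)$ states, which keeps $|x_1|-1$ in its counter and the sign of $x_1$ in its state. The same holds for the excursions that contain an accepting transition. Let $N_{pq}$ and $N^+_{pq}$ be the polynomial-size NFAs given by Theorem 4.1 for these two languages.

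*Escapes.* Say that $p$ *escapes* if there is an accepting run that starts in $p$ with $x_1=0$ and has $x_1\neq0$ at all later positions. We claim that such a run can be chosen ultimately periodic, with polynomial prefix and period.

Suppose by symmetry that $x_1$ stays positive. At infinitely many positions, $x_1$ is at most all its later values. Two of these positions, after the start, have the same state $r$ and an accepting transition between them. Hence there are:

- a path from $p$ to $r$ on which $x_1$ starts at $0$ and is then positive;
- a cycle on $r$ that contains an accepting transition, has no tests other than $(1,>)$, and never takes $x_1$ below its initial value.

Each kind of path is recognized by a one-counter automaton with $O(n)$ states, reading one letter per transition. So both can be chosen of polynomial length. The path followed by repetitions of the cycle proves the claim.

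*Eliminating $x_1$.* Define a $(k-1)$-automaton $\mathcal A'$ on the counters $x_2,\dots,x_k$. It has the states of $\mathcal A$, which now stand for configurations with $x_1=0$, and the following further ingredients.

- It keeps the updates of $\mathcal A$ that do not change $x_1$.
- A test $(1,=)$ becomes the zero update, and a test $(j,\sim)$ with $j\ge2$ becomes $(j-1,\sim)$. The other tests are deleted.
- For all $p,q$, it contains copies of $N_{pq}$ and $N^+_{pq}$, with letters read as updates. These are entered from $p$ and left from their final states to $q$. Among the new transitions, only those leaving $N^+_{pq}$ are accepting.
- Each escaping state has a transition to a sink with an accepting loop.

The size of $\mathcal A'$ is polynomial in $n$. An accepting run of $\mathcal A$ gives one of $\mathcal A'$: replace each excursion by a traversal of an NFA with the same effect, using $N^+_{pq}$ if the excursion contains an accepting transition. If $x_1$ is zero for a last time, go to the sink at that point.

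By induction, $\mathcal A'$ has an accepting run $\sigma'\tau'^{\,\omega}$ with $|\sigma'\tau'|$ polynomial. Each traversal of an NFA can be replaced by an excursion with the same Parikh image. This excursion has the same effect and is no longer than the traversal. For $N^+_{pq}$, it contains an accepting transition.

If the run enters the sink, convert the part before the sink in this way, and append a short escape. Otherwise $\tau'$ contains an accepting transition that ends in a state of $\mathcal A$. Rotate $\tau'$ to start there, extend $\sigma'$ accordingly, and convert both. In either case we obtain the required run of $\mathcal A$.

*The algorithm.* Guess $\sigma$ and $\tau$ one transition at a time, storing the counters in logarithmic space. Guess the effect $e$ of $\tau$ beforehand, and verify it at the end. A test $(j,\sim)$ that succeeds in the first iteration of $\tau$ succeeds in all iterations exactly when $e_1=\dots=e_{j-1}=0$ and either $e_j=0$ or $e_j\sim0$. This can be checked on the fly. ∎

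**Proposition 4.3.** *If $\mathcal C$ is lexicographic, non-emptiness of $\mathcal C$-automata is in NL.*

*Proof.* We may assume that every update is zero or a unit vector. List the cells as $Z_1,\dots,Z_r$ in an order extending $\le$. We simulate the automaton by a $k$-automaton whose counters form $r$ consecutive blocks. Block $j$ has one counter for each form in the sequence of $Z_j$. Thus $k$ depends only on $\mathcal C$.

The control state stores the cell and the residue of $v$. We maintain the following invariant: when $v\in Z_i$, all blocks before block $i$ are zero, and each block $j\ge i$ holds the values at $v$ of the forms of $Z_j$.

An update adds constants to the blocks $j\ge i$. When the cell changes from $Z_i$ to $Z_{i'}$, the automaton erases blocks $i,\dots,i'-1$. It does so by changing their counters in non-accepting loops, and then testing that all counters before block $i'$ are zero. This is a single test of the form $(j,=)$.

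The negation of a lexicographic test is a disjunction of lexicographic tests. So on $Z_i$, a guard is a disjunction of conjunctions of such tests and of conditions on the residue. To perform one test, subtract its constants from block $i$, apply the corresponding test $(j,\sim)$, and add the constants back. This is correct because the earlier blocks are zero.

Each transition is replaced by a gadget of constant size, and Lemma 4.2 applies. ∎

**Theorem 4.4.** *If $\mathcal C$ is lexicographic, model checking $\mathrm{CCTL}[\mathcal C]$ is P-complete.*

*Proof.* CTL model checking is already P-hard [Sch03]. For membership, evaluate sub-formulas from the inside out. Consider a modality with term $t$ and conditions $\alpha,\beta$. A state $q$ adds to $t$ a known vector $w(q)$. At $q$, the conditions define known sets of colours $\alpha_q$ and $\beta_q$.

We build $\mathcal C$-automata on the states of the Kripke structure. Each begins by adding the constant $w_0$ of $t$, and has an accepting sink.

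- For $\mathsf E_t(\alpha\,\mathsf U\,\beta)$, each edge from $q$ has guard $\alpha_q$ and update $w(q)$, and is not accepting. From $q$, the sink is entered under the guard $\beta_q$.
- For $\neg\mathsf A_t(\alpha\,\mathsf U\,\beta)$, each edge from $q$ has guard $\neg\beta_q$ and update $w(q)$, and is accepting. From $q$, the sink is entered under the guard $\neg\alpha_q\wedge\neg\beta_q$.

A state satisfies the formula exactly when the automaton started there is non-empty. We conclude by Proposition 4.3. ∎

### 4.2. Undecidability

**Theorem 4.5.** *In case (I) of Proposition 3.4, model checking is undecidable for a fixed formula of $\mathrm{CCTL}[\mathcal C]$.*

*Proof.* We reduce from the halting problem for a two-counter machine $\mathcal M$ started with both counters at zero. We first describe a deterministic finite-state program that adds nonnegative vectors to the counts and inspects their colour. The program begins by setting the fixed coordinates of the slice, and never changes them again.

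Take $V,V',p,p',\gamma,\gamma',K$ from Lemma 3.5. Let $N\ge\max(5,K)$ be a power of $5$ such that $NV-3V'$ and $NV'-3V$ are positive. Choose $n_0\ge1$ such that
$$p-p'+n_0(NV-3V')\ge0\qquad\text{and}\qquad p'-p+n_0(NV'-3V)\ge0 .$$
Counter values $(c_1,c_2)$ are represented by any point
$$p+xV\qquad\text{with}\quad x=2^{c_1}3^{c_2}5^{e}\ge n_0 .$$
Initially, the program adds $p+5^eV$, with $e$ large enough for this vector to be nonnegative and for $5^e\ge n_0$. Each instruction is then simulated in two passes.

*First pass.* Let $\delta=NV'-V$. Add $p'-p+n_0\delta$, and then keep adding $\delta$ while the colour is $\gamma'$. After $i\ge n_0$ additions of $\delta$ in total, the counts are
$$p'+(x-i)V+iNV'.$$
Since $iN\ge K$, Lemma 3.5 shows that the loop stops exactly when $i=x$, at the point $p'+NxV'$. By counting $i$ modulo $6$, the program learns whether $2$ and $3$ divide $x$. It therefore knows which counters are zero, and hence which operation $\mathcal M$ performs.

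*Second pass.* Choose $a,a'\in\{1,2,3\}$ such that this operation multiplies $2^{c_1}3^{c_2}$ by $a'/a$, with $a$ dividing $x$. Let $\delta'=a'NV-aV'$. Add $p-p'+n_0\delta'$, and then keep adding $\delta'$ while the colour is $\gamma$. After $i\ge n_0$ additions of $\delta'$, the counts are
$$p+ia'NV+(Nx-ia)V'.$$
We have $Nx/a\ge n_0$, so the loop stops exactly when $i=Nx/a$. It stops at $p+x'V$, where $x'=N^2xa'/a\ge x$. This point represents the new counter values. All vectors added in both passes are nonnegative, by the choice of $N$ and $n_0$.

We turn the program into a Kripke structure, using propositions $a_1,\dots,a_d$ and the term $t=(\#a_1,\dots,\#a_d)$. Adding a vector becomes a chain of states, each labelled by one $a_i$. Inspecting the colour becomes a choice between two *claim* states, which carry no $a_i$. There are four possible claims $G_1,\dots,G_4$: the colour is $\gamma$, is not $\gamma$, is $\gamma'$, or is not $\gamma'$. A state claiming $G_i$ is labelled $\mathit{claim}_i$. The halting state is labelled $\mathit{halt}$ and has a loop.

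Exactly one run from the initial state makes only true claims, and it follows the program. So $\mathcal M$ halts if and only if the initial state satisfies
$$\mathsf E_t\Big(\bigwedge_{i=1}^4(\mathit{claim}_i\Rightarrow G_i)\ \ \mathsf U\ \ \mathit{halt}\Big).$$
This formula depends only on $\mathcal C$. ∎

By Theorems 4.4 and 4.5, case (I) cannot occur for a lexicographic language. So Proposition 3.4 decides whether $\mathcal C$ is lexicographic, and part 1 of Theorem 2.3 follows.

**Remark 4.6.** The proof can be carried out in the syntax of [LMP13], where constraints are not mixed with propositions, provided parity conditions are available. Replace each claim state by two consecutive copies. Let $C$ state that $\#\mathit{halt}$ is odd, or that for some $i$, $\#\mathit{claim}_i$ is odd and $G_i$ fails. Then $\mathcal M$ halts exactly when $\mathsf{AF}_{[C]}\top$ holds. Adding these five parity conditions keeps a lexicographic language lexicographic, so the border is unchanged.

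## 5. Satisfiability

A formula is *satisfiable* if it holds in some state of some Kripke structure. A formula can describe its own model, and different modalities can count different propositions. So one simulated counter per modality is now enough for undecidability.

**Theorem 5.1.** *Satisfiability of $\mathrm{CCTL}[\mathcal C]$ is EXPTIME-complete if $\mathcal C$ is recognizable, and undecidable otherwise.*

*Proof.* Suppose that $\mathcal C$ is recognizable. Hardness is inherited from CTL. The colour of a vector depends only on its class in a fixed finite quotient of the monoid $\mathbb N^d$. Consider $\mathsf E_t(\alpha\,\mathsf U\,\beta)$ with $t=w_0+\sum_{j=1}^hw_j\cdot\#\theta_j$. For a class $c$, let $\alpha_c$ and $\beta_c$ be obtained by evaluating the constraints at $c$. The formula is equivalent to the component $X_{[w_0]}$ of the least solution of
$$\begin{aligned}
X_c&=\beta_c\vee(\alpha_c\wedge Y_{c,1}),\\
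Y_{c,j}&=(\theta_j\wedge Y_{c+[w_j],\,j+1})\vee(\neg\theta_j\wedge Y_{c,\,j+1})\qquad(1\le j\le h),\\
Y_{c,h+1}&=\mathsf{EX}\,X_c .
\end{aligned}$$
For $\mathsf A_t$, use $\mathsf{AX}$ in the last line. Sharing sub-formulas, we obtain a weak alternating tree automaton of polynomial size. Non-emptiness of such automata is in EXPTIME, and a non-empty one accepts a finite structure [Wil01].

Now apply Proposition 3.4 to an arbitrary $\mathcal C$. In case (II) with $k=0$, the language is recognizable. In every other case, some slice has a positive vector $u$ with $\mathrm{Per}(u)\ne\mathbb Q^n$. We show that satisfiability is then undecidable.

Choose $V\in m\mathbb Z^n\setminus\mathrm{Per}(u)$. Take $p,\gamma$ from Lemma 3.1(c), and $D$ from Lemma 3.1(d) with $T=\{p,V,-V\}$. One tuple of counts simulates one counter as follows. Initially, set the fixed coordinates of the slice and add $D+p$. To increment, add $D+V$. To decrement, add $D-V$. When the counter has value $c\ge0$, the colour is $\chi_u(p+cV)$, which differs from $\gamma$ exactly when $c=0$.

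Use two disjoint tuples of propositions, with terms $t_1$ and $t_2$, for the two counters of a machine $\mathcal M$. As in Theorem 4.5, we obtain a finite graph in which zero tests are choices between claim states. Let $\mathit{ok}_i$ be the condition that any claim made about counter $i$ at the current state is true. Let $\Gamma$ be a CTL formula, with one extra proposition per vertex, stating that all runs follow this graph from its initial vertex and carry its labels. Consider
$$\Gamma\ \wedge\ \mathsf A_{t_1}(\mathit{ok}_1\,\mathsf U\,\mathit{halt})\ \wedge\ \mathsf A_{t_2}(\mathit{ok}_2\,\mathsf U\,\mathit{halt}).$$
In a model, every run reaches $\mathit{halt}$ after making only true claims, so $\mathcal M$ halts. Conversely, the path of a halting computation, followed by a loop, is a finite model. ∎

This proves part 2 of Theorem 2.3. The same case distinction decides whether $\mathcal C$ is recognizable.

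## 6. Extensions

### 6.1. Linear-time formulas and binary coefficients

Let $\mathrm{CCTL}^*[\mathcal C]$ be the logic in which $\mathsf E_t$ and $\mathsf A_t$ apply to arbitrary LTL formulas over conditions. Counts are measured from the path quantifier.

**Corollary 6.1.** *With unary or binary coefficients, model checking $\mathrm{CCTL}^*[\mathcal C]$ is PSPACE-complete if $\mathcal C$ is lexicographic, and undecidable otherwise.*

*Proof.* Undecidability follows from Theorem 4.5, and hardness from LTL [SC85]. For the upper bound, evaluate sub-formulas from the inside out. For each path formula, take the product of the structure with its Büchi automaton [VW86], and expand binary updates into unit steps. The resulting $\mathcal C$-automaton has exponential size, and its transitions can be generated in polynomial space. Run the algorithm of Proposition 4.3 on it without storing it. ∎

### 6.2. Integer counters

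Our dichotomy also applies to classical counter automata. Let $\mathcal G$ be a finite set of Presburger-definable subsets of $\mathbb Z^d$. A *$\mathcal G$-automaton* has $d$ integer counters and unary updates in $\mathbb Z^d$. Its guards are Boolean combinations of members of $\mathcal G$.

**Corollary 6.2.** *Non-emptiness of $\mathcal G$-automata is in NL if all members of $\mathcal G$ are Boolean combinations of congruences and lexicographic tests over one sequence of forms. Otherwise it is undecidable.*

*Proof.* Let $\mathcal C$ consist of the sets $\{(v,v')\in\mathbb N^{2d}:v-v'\in S\}$, for $S\in\mathcal G$. Then $\mathcal G$-automata and $\mathcal C$-automata simulate each other. By Section 4, it suffices to show that $\mathcal C$ is lexicographic exactly when $\mathcal G$ has the stated form. One direction is immediate.

For the other, take the description of $\mathcal C$ on the cell where all coordinates are free, with forms $\ell_1,\dots,\ell_k$ and modulus $m$. Let $\mathbf 1$ be the all-ones vector. For $x\in\mathbb Z^d$, membership in each $S\in\mathcal G$ is given by this description at $(x+hm\mathbf 1,\,hm\mathbf 1)$, for all large $h$.

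Let $j_0$ be the first index with $\ell_{j_0}(\mathbf 1,\mathbf 1)\ne0$, or $k+1$ if there is none. Tests of depth less than $j_0$ are lexicographic tests over the forms $\ell_j(x,0)$. As $h\to\infty$, a test of depth $j_0$ becomes false or reduces to its first $j_0-1$ equalities, and deeper tests become false. This gives the required description of $\mathcal G$. ∎

### 6.3. Cumulative semantics

In the cumulative semantics of [LMP13], nested modalities do not restart the counts. We fix one tuple of counted propositions $a_1,\dots,a_d$; several tuples can be treated as one tuple of larger dimension.

A *configuration* is a pair $(q,v)$ of a state and a vector in $\mathbb N^d$. An edge from $q$ to $q'$ leads from $(q,v)$ to $(q',v+w(q))$, where $w(q)\in\{0,1\}^d$ records which $a_i$ label $q$. *Cumulative model checking* asks whether $(q,0)$ satisfies a given CTL formula whose atoms are propositions and constraints of $\mathcal C$.

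**Proposition 6.3.** *If $\mathcal C$ is scalar, cumulative model checking is decidable.*

*Proof.* For a cell $Z$, let $\mathfrak A_Z$ be the Boolean algebra of subsets of $Z$ generated by the recognizable sets and the inequalities $\lambda_Z\ge c$. We show by induction on $\varphi$ that each set $\{v\in Z:(q,v)\models\varphi\}$ belongs to $\mathfrak A_Z$ and is computable. Atoms and Boolean connectives are immediate.

For $w\in\{0,1\}^d$, the set $Z+w$ lies in one cell $Z'\ge Z$. We observe that
$$Y\in\mathfrak A_{Z'}\ \Longrightarrow\ \{v\in Z:v+w\in Y\}\in\mathfrak A_Z .\tag{1}$$
Indeed, recognizable sets are preserved by this operation. An inequality on $\lambda_{Z'}$ defines a recognizable subset of $Z$ if that form is not mixed on $Z$. If it is mixed, condition (ii) turns it into an inequality on $\lambda_Z$. This settles the case of $\mathsf{EX}$.

For an until formula, use downward induction on cells. A step that leaves $Z$ reaches a configuration where the truth value of the formula is already known. Redirect that step to a sink with the same truth value. By (1), the choice of sink is governed by sets in $\mathfrak A_Z$, as are the two arguments of the until.

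Only finitely many sets are involved. They depend only on the class $[v]$ of $v$ in some finite quotient of $\mathbb N^d$, and on comparisons of $\lambda_Z(v)$ with finitely many constants. The map $(q,v)\mapsto(q,[v],\lambda_Z(v))$ is therefore a bisimulation into a system with one integer counter. This is a pushdown system with a unary stack, the sign being stored in the state.

The configurations of a pushdown system that satisfy a CTL formula with regular atomic predicates form an effectively regular set [BEM97]. Here this means that the truth value is ultimately periodic in $\lambda_Z(v)$, in both directions. Congruences on $\lambda_Z(v)$ define recognizable sets, so the truth set belongs to $\mathfrak A_Z$. ∎

For the converse, we need to detect a single point in a plane.

**Lemma 6.4.** *If $\mathrm{Per}(u)$ has codimension at least $2$, there are $V_1,V_2\in m\mathbb Z^n$ and a finite set $T_0\subseteq\mathbb Z^n$ such that, for all $s,t\in\mathbb Z$,*
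$$\big(\forall p\in T_0:\ \chi_u(p+sV_1+tV_2)=\chi_u(p)\big)\iff s=t=0 .$$

*Proof.* Write $\psi=\chi_u$. Let $\Lambda\subseteq m\mathbb Z^n$ be a lattice of rank $2$ whose span meets $\mathrm{Per}(u)$ only in $0$. It suffices to find $h$ such that no nonzero $w\in h!\,\Lambda$ satisfies $\psi(p+w)=\psi(p)$ for all $p\in[-h,h]^n$. We then take for $V_1,V_2$ a basis of $h!\,\Lambda$.

Suppose that there is such a vector $w_h\ne0$ for every $h$. Pass to a subsequence along which each $f\in\mathcal F$ is constant or strictly monotone. A constant value is divisible by arbitrarily large factorials, so it is zero. Hence some coordinate is not constant.

Let $w\in\Lambda\setminus\{0\}$ be the second term of the subsequence minus the first. The forms of $\mathcal F$ that vanish on $w$ vanish on all its terms. For every $p$ and every late term $w_h$, property $(\ast)$ gives
$$\psi(p)=\psi(p+w_h)=\psi_w(p+w_h)=\psi_w(p).$$
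So $\psi=\psi_w$, and $mw$ is a period of $\psi$. This contradicts the choice of $\Lambda$. ∎

**Theorem 6.5.** *Cumulative model checking is decidable if and only if $\mathcal C$ is scalar, and this property is decidable.*

*Proof.* We give an effective case distinction. In each case, we either show that $\mathcal C$ is scalar or prove undecidability. With Proposition 6.3, this gives both statements.

Apply Proposition 3.4. In case (I), the formula of Theorem 4.5 has no nested modality, so that theorem applies here as well. Assume case (II).

The reductions below follow a main path with claim states, as before. Claims are now checked on *side branches*, which leave the main path and never return to it. Main states and the ends of side branches carry their own propositions. A nested CTL formula can thus inspect the colours reached on the side branches of the current state, without affecting the counts on the main path.

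*Case $k\ge2$.* Some slice has a positive $u$ to which Lemma 6.4 applies. Take $D$ from Lemma 3.1(d) with $T=T_0\cup\{\pm V_1,\pm V_2\}$. After setting the fixed coordinates, simulate an increment or decrement of counter $i$ by adding $D\pm V_i$.

For $p\in T_0$, a side branch that adds $D+p$ reveals the colour $\chi_u(p+c_1V_1+c_2V_2)$. Together, these branches test whether $c_1=c_2=0$. To test $c_1=0$ alone, use a side branch that changes $c_2$ arbitrarily, and ask whether it can reach a configuration passing this joint test. The test for $c_2=0$ is symmetric. So we can simulate any two-counter machine.

*Case $k\le1$.* On each cell $Z$, the colour depends only on the residue and on one form $\ell_Z$. If $\ell_Z$ is not mixed on $Z$, or if the colour on $Z$ depends on the residue alone, then the constraints are recognizable on $Z$. In that event, reset $\ell_Z$ to $0$.

Suppose that for every $Z$, the forms $\ell_{Z'}$ with $Z'\ge Z$ that are mixed on $Z$ are all proportional on its free coordinates. Let $\lambda_Z$ be one of them, or $0$ if there is none. Condition (i) of Definition 2.2 holds, since a nonzero $\ell_Z$ is among these forms. Condition (ii) holds, since a nonzero $\lambda_{Z'}$ equals $\ell_{Z''}$ for some $Z''\ge Z'$. So $\mathcal C$ is scalar.

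Otherwise there are cells $Z',Z''\ge Z$ whose forms $\ell',\ell''$ are mixed on $Z$ and not proportional on its free coordinates. The kernel of a mixed form is spanned by its positive vectors. So there are $V,V'\in m\mathbb Z^d$, positive on the free coordinates of $Z$ and zero elsewhere, with
$$\ell'(V)=0\ne\ell''(V),\qquad \ell''(V')=0\ne\ell'(V').$$

Consider the slice that fixes the non-free coordinates of $Z'$, and a positive vector $u$ of this slice in the kernel of $\ell'$. The limit $\chi_u$ agrees with $\chi$ on $Z'$. It depends only on the residue and on $\ell'$, but not on the residue alone. Hence $\mathrm{Per}(u)=\ker\ell'$ in this slice.

Apply Lemma 3.1(c) to $V'$, and move the resulting point into $Z'$ by adding a multiple of $mu$. Since $V$ is a period, we obtain $p\in Z'$ and $\gamma$ such that
$$\chi(p+sV+tV')=\gamma\iff t>0\qquad(s,t\in\mathbb N).$$
Symmetrically, we obtain $p'\in Z''$ and $\gamma'$ detecting whether $s>0$.

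Let $z$ be the least point of $Z$. Run the two passes of Theorem 4.5 on the points $z+sV+tV'$, omitting the changes of offset $\pm(p-p')$. Inspect colours on side branches that add $p-z$ or $p'-z$. These vectors are nonnegative because $Z\le Z'$ and $Z\le Z''$. This again simulates any two-counter machine. ∎

This completes the proof of Theorem 2.3.

## 7. Conclusion

The results are summarized below, for a fixed constraint language and unary coefficients.

| Constraint language | Example | Model checking | Cumulative model checking | Satisfiability |
|---|---|---|---|---|
| recognizable | $x\le5\wedge y\ge3$ | P-complete | decidable | EXPTIME-complete |
| scalar, not recognizable | $x=y$ | P-complete | decidable | undecidable |
| lexicographic, not scalar | $x=y=z$ | P-complete | undecidable | undecidable |
| not lexicographic | $x\le y\le2x$ | undecidable | undecidable | undecidable |

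Subtraction and Boolean connectives can thus be combined, in any dimension, without losing polynomial-time model checking. What matters is whether the period spaces of the constraints are nested.

Our classification uses the fact that constraints can be negated. It does not cover guards that may only be used positively. That setting includes vector addition systems and their nested zero tests, so further decidable classes arise, and we leave its classification open. A first case to settle is reachability for $k$-automata with additional counters that must stay nonnegative. The elimination in Lemma 4.2 does not apply there, because the order of the steps within an excursion matters.
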